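\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\KH}{K^{\mathrm H}}
\newcommand{\VH}{V^{\mathrm H}}

\begin{document}
\title{Construction of the henselization of a valued field\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short constructive proof of the theorem of Kuhlmann and Lombardi on the
henselization of a valued field. It rests on diagonalizing one matrix and computing
one trace, and it needs no algebraic closure, either actual or dynamical.

Le théorème de Kuhlmann et Lombardi sur le hensélisé d'un corps valué reçoit ici une
courte preuve constructive. Elle repose sur la diagonalisation d'une matrice et le
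calcul d'une trace, sans aucune clôture algébrique, même dynamique.
\end{abstract}

\noindent AMS classification: 12J10, 13J15, 12Y05, 03F65

\medskip\noindent Keywords: valued field, henselization, Smith normal form,
constructive mathematics.

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The henselization of a valued field is classically found inside a valued algebraic
closure, an object which cannot in general be constructed. Kuhlmann and Lombardi
\cite[Théorème 2]{KL} proved that the henselization itself can be constructed, as can
the real closure of an ordered field. It is an explicitly immediate extension, and it
inherits the tests for equality and divisibility from the base field.

Their proof has two layers. They first compute as if the valued algebraic closure
existed, reducing to ``special'' polynomials and examining the Newton polygons of
three characteristic polynomials. They then justify these computations by the
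consistency of the theory of algebraically closed valued fields over the base field,
proved constructively in \cite{CLR}. The constructive theory was pursued in
\cite{Per,ALN}, and the recent note \cite{ALN} still relies on this construction.
De Felipe and Teissier \cite{FT} gave another explicit proof that the value group does
not change. It uses pseudo-convergent sequences, an algebraic closure, and a reduction
to valuations of finite rank.

In this note both layers are replaced by a piece of linear algebra over the base field,
Proposition~\ref{key}. To evaluate a polynomial $g$ at the Hensel zero of $f$, we
diagonalize multiplication by $g$ modulo $f$ by row and column operations. A trace
computation shows that one of the diagonal entries is the desired value, up to a unit.
The only prerequisites are Gauss's lemma and Gaussian elimination, whose proofs are
recalled. There is no restriction on the rank or the characteristic, and $f$ need not
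be monic, separable or irreducible.

The formal framework is not new. Adjoining a Hensel zero by a localization and passing
to a directed limit is the usual way to henselize a local ring (cf.\ \cite{Laf}, and
\cite{ALP} for a constructive treatment). Our contribution is the proof of
Proposition~\ref{key}, which shows directly that this framework produces valued fields
in which one can compute.

\section{Valued fields and Hensel zeros}\label{sec1}

We reason constructively, and we use the vocabulary of \cite{KL}. A \emph{valued
field} is a pair $(K,V)$, where $K$ is a field and $V$ is a local subring containing
$x$ or $1/x$ for each $x\in K^\times$. We write $M_V$ for the ideal of nonunits of $V$
and $v$ for the valuation. We say that $(K,V)$ \emph{has tests} if equality and
divisibility are testable. Thus each element of $K$ is zero or invertible, and one can
decide whether it lies in $V$. One can then also decide whether an element of $V$ lies
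in $V^\times$ or in $M_V$. In classical mathematics every valued field has tests.

A \emph{morphism} $\varphi:(K,V)\to(K',V')$, where $(K,V)$ has tests, is a ring
homomorphism such that $\varphi^{-1}(V')=V$. It is injective and satisfies
$\varphi^{-1}(V'^\times)=V^\times$ and $\varphi^{-1}(M_{V'})=M_V$. We then call
$(K',V')$ a \emph{valued extension} of $(K,V)$. The image of a polynomial $p$ under
$\varphi$ is written $p^\varphi$.

A \emph{Hensel code} is a pair $(P,a)\in V[X]\times V$ with $P(a)\in M_V$ and
$P'(a)\in V^\times$. A \emph{Hensel zero} of this code in a valued extension $(L,W)$ is
a zero of $P$ in $a+M_W$. There is at most one, because for $y,z\in a+M_W$ we have
\[
P(y)-P(z)=(y-z)\,w\qquad\text{with } w\in P'(a)+M_W\subseteq W^\times .
\]
Replacing $P$ by $P(X+a)$, we need only consider codes $(f,0)$. We then call $f$ a
\emph{Hensel polynomial} and speak of the Hensel zero of $f$.

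A valued field is \emph{henselian} if it contains a Hensel zero for each of its Hensel
codes. A valued extension $(L,W)$ of $(K,V)$ is \emph{generated by Hensel zeros} if
each of its elements lies in a subfield $K(\xi_1,\dots,\xi_n)$, where each $\xi_i$ is
the Hensel zero of a code with entries in $W\cap K(\xi_1,\dots,\xi_{i-1})$.

\begin{definition}[\cite{KL}]
Let $(L,W)$ be a valued extension of $(K,V)$. An \emph{immediate description} of
$\xi\in L$ in $K$ is an element $c\in K$ such that $\xi\in c\,(1+M_W)$.
\end{definition}

If every element of $L$ has one, the two fields have the same value group and the same
residue field.

From now on $(K,V)$ has tests. Here are the two classical facts that we need. The
first is a case of Gauss's lemma, and the second is the Smith reduction over a
valuation ring.

\begin{lemma}\label{gauss}
Let $f$ be a Hensel polynomial and $q\in K[X]$. If $fq\in V[X]$, then $q\in V[X]$, and
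hence the constant term of $fq$ lies in $M_V$.
\end{lemma}

\begin{proof}
We may assume $q\neq0$. Let $c$ be a coefficient of $q$ of least valuation. Both $f$
and $q/c$ have a nonzero image in the domain $(V/M_V)[X]$, hence so does $fq/c$. This
excludes $1/c\in M_V$, so $c\in V$.
\end{proof}

\begin{lemma}\label{smith}
Given a $d\times d$ matrix $G$ over $K$, one can compute $A,B\in\mathrm{GL}_d(V)$ and a
diagonal matrix $D$ over $K$ such that $GA=BD$.
\end{lemma}

\begin{proof}
If $G\neq0$, permute rows and columns to bring an entry of least valuation to the upper
left corner. Use it to clear the rest of the first row and column; all the multipliers
lie in $V$. Repeat with the remaining block. This yields a diagonal matrix $B^{-1}GA$.
\end{proof}

\section{Computations modulo a Hensel polynomial}\label{sec2}

In this section we fix a Hensel polynomial
\[
f=a_0+a_1X+\dots+a_dX^d\in V[X],\qquad a_0\in M_V,\quad a_1\in V^\times,\quad a_d\neq0 .
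\]
Let $S$ be the multiplicative monoid of the polynomials $s\in V[X]$ with $s(0)=1$. At a
Hensel zero of $f$, such polynomials must take values congruent to $1$ modulo the
maximal ideal. So the following congruence tells us an immediate description of the
value of $g$ at that zero, before the zero has been constructed.

\begin{proposition}\label{key}
For every $g\in K[X]$ one can compute $c\in K$ and $s,t\in S$ such that
\[
s\,g\equiv c\,t \pmod f\quad\text{in } K[X].
\]
\end{proposition}

\begin{proof}
We compute in the algebra $E=K[X]/(f)$, whose elements we identify with the polynomials
of degree $<d$. Those with coefficients in $V$ form a free $V$-module $\Lambda$ with
basis $1,X,\dots,X^{d-1}$. Apply Lemma~\ref{smith} to the matrix of multiplication by
$g$ in this basis. The columns of $A$ and $B$ give two bases $(s_j)$ and $(t_j)$ of
$\Lambda$ such that, in $E$,
\begin{equation}\label{diag}
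g\,s_j=c_j\,t_j,\qquad c_j\in K\qquad(1\le j\le d).
\end{equation}
We look for an index $j$ such that $s_j(0)$ is a unit and, unless $c_j=0$, so is
$t_j(0)$.

Let $h=a_1+a_2X+\dots+a_dX^{d-1}\in\Lambda$. Since $f=a_0+Xh$, we have in $E$
\[
h\cdot1=h,\qquad h\cdot X^i=-a_0X^{i-1}\quad(1\le i<d).
\]
These formulas show that multiplication by $h$ maps $\Lambda$ into itself, that its
trace is $a_1$, and that for $b\in\Lambda$
\begin{equation}\label{small}
b(0)\in M_V\ \Longrightarrow\ hb\in M_V\Lambda .
\end{equation}

Write $hs_j=\sum_i\lambda_{ij}s_i$ and $ht_j=\sum_i\mu_{ij}t_i$, with coefficients in
$V$. Multiply the first equality by $g$ and use \eqref{diag}. We get
$c_j\,ht_j=\sum_i\lambda_{ij}c_it_i$, and the coefficient of $t_j$ gives
\begin{equation}\label{same}
c_j\,\mu_{jj}=c_j\,\lambda_{jj}.
\end{equation}
The trace $\sum_j\lambda_{jj}=a_1$ is a unit, so we can find $j$ such that
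$\lambda_{jj}$ is a unit. Then $hs_j\notin M_V\Lambda$, and $s_j(0)$ is a unit by
\eqref{small}. Put $s=s_j/s_j(0)$.

If $c_j=0$, take $c=0$ and $t=1$. Otherwise $\mu_{jj}=\lambda_{jj}$ by \eqref{same}.
Then $ht_j\notin M_V\Lambda$, and $t_j(0)$ is a unit by \eqref{small}. Take
$t=t_j/t_j(0)$ and $c=c_j\,t_j(0)/s_j(0)$. In both cases \eqref{diag} gives $sg=ct$
in~$E$.
\end{proof}

For example, let $f=X^2+X+a_0$ and $g=X-a$ with $a\in M_V$. The relations \eqref{diag}
can be taken to be
\[
g\cdot1=1\cdot(X-a),\qquad g\cdot(X+1+a)=-f(a)\cdot1 .
\]
The trace selects the second one, and $c=-f(a)/(1+a)$.

We can now adjoin the Hensel zero of $f$. Consider the localized ring
\[
K_f=S^{-1}\bigl(K[X]/(f)\bigr),
\]
the image $\alpha$ of $X$ in it, and the subring
\[
V_f=\{\,p(\alpha)/s(\alpha)\ ;\ p\in V[X],\ s\in S\,\}.
\]

\begin{proposition}\label{step}\leavevmode
\begin{enumerate}
\item[1)] $(K_f,V_f)$ is a valued extension of $(K,V)$ which has tests, and $\alpha$ is
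the Hensel zero of $f$ in it. For each element of $K_f$ one can compute an immediate
description in $K$.
\item[2)] Let $\varphi:(K,V)\to(K',V')$ be a morphism such that $f^\varphi$ has a Hensel
zero $\alpha'$ in $K'$. Then $\varphi$ extends uniquely to a morphism
$(K_f,V_f)\to(K',V')$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Suppose that $p(\alpha)/s(\alpha)=q(\alpha)/t(\alpha)$, with $p,q\in V[X]$ and
$s,t\in S$. Then $f$ divides $r\,(tp-sq)$ in $K[X]$ for some $r\in S$, so
$p(0)-q(0)\in M_V$ by Lemma~\ref{gauss}. Hence there is a well-defined ring
homomorphism
\[
\rho:V_f\to V/M_V,\qquad p(\alpha)/s(\alpha)\mapsto p(0)\bmod M_V .
\]
In particular $1\neq0$ in $K_f$, so $K$ embeds in $K_f$, and the elements of
$\ker\rho$ are nonunits of $V_f$. If $c\in K$ is not in $V$, then
$1/c\in M_V\subseteq\ker\rho$, so $c$ is not in $V_f$. Since membership in $V$ is
testable, this proves $K\cap V_f=V$.

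Now let $\xi=g(\alpha)/r(\alpha)$ be any element of $K_f$, with $g\in K[X]$ and
$r\in S$. Take $c,s,t$ from Proposition~\ref{key} and put
$u=t(\alpha)/(r(\alpha)s(\alpha))$. Then
\begin{equation}\label{normal}
\xi=c\,u,\qquad c\in K,\quad u\in V_f^\times,\quad \rho(u)=1 .
\end{equation}
So $\xi$ is zero if $c=0$ and invertible otherwise. Moreover $\xi\in V_f$ if and only if
$c\in V$; and for $c\neq0$, we have $1/\xi\in V_f$ if and only if $1/c\in V$. Thus
$(K_f,V_f)$ is a valued field with tests. Finally $\alpha$ and $u-1$ lie in
$\ker\rho\subseteq M_{V_f}$. Hence $\alpha$ is the Hensel zero of $f$, and $c$ is an
immediate description of $\xi$.

2) For $s\in S$ we have $s^\varphi(\alpha')\in1+M_{V'}\subseteq V'^\times$. So $\varphi$
extends to a unique ring homomorphism $\psi:K_f\to K'$ with $\psi(\alpha)=\alpha'$, and
$\psi(V_f)\subseteq V'$. With $\xi=cu$ as in \eqref{normal}, $\psi(u)$ is a unit of
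$V'$, whence
\[
\psi(\xi)\in V'\iff\varphi(c)\in V'\iff c\in V\iff\xi\in V_f .
\]
Thus $\psi$ is a morphism. Any morphism extending $\varphi$ sends $\alpha$ to a Hensel
zero of $f^\varphi$, that is, to $\alpha'$, and so is equal to $\psi$.
\end{proof}

Note that the field $K_f$ is generated over $K$ by the algebraic element $\alpha$, so
$K_f=K[\alpha]$. We have not factored $f$, and we do not need to know the degree of
this extension.

\section{The construction of the henselization}\label{sec3}

It remains to iterate Proposition~\ref{step}. A \emph{tower} is a finite sequence
$T=(f_1,\dots,f_n)$ in which $f_i$ is a Hensel polynomial over $K_{i-1}$, where $K_0=K$
and $K_i=(K_{i-1})_{f_i}$. Each $K_i$, with its valuation ring, has tests, so the
definition makes sense. We write $(K_T,V_T)$ for the last valued field of the tower.
Towers and the elements of their fields are given by finite nested lists of elements of
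$K$. A \emph{$K$-morphism} is a morphism which is the identity on $K$. Towers have the
following two properties.

\medskip\noindent
(a) \emph{There is at most one $K$-morphism from $K_T$ to a given valued extension of
$(K,V)$, and there is one if that extension is henselian.}

This follows from Proposition~\ref{step}, 2) by induction on the length of $T$.

\medskip\noindent
(b) \emph{Given towers $T$ and $T'$, one can construct a tower $T''$ with $K$-morphisms
$K_T\to K_{T''}$ and $K_{T'}\to K_{T''}$.}

Indeed, let $T=(f_1,\dots,f_n)$. Start from $T'$ and the inclusion $K_0\to K_{T'}$.
Having obtained a $K$-morphism $\varphi$ from $K_{i-1}$ to the last field of the current
tower, append the Hensel polynomial $f_i^\varphi$ to that tower, and extend $\varphi$ to
$K_i$ by Proposition~\ref{step}, 2). After $n$ steps we have $T''$.

\medskip
So the $(K_T,V_T)$ and their $K$-morphisms form a directed system. Let $(\KH,\VH)$ be
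its limit. Concretely, an element of $\KH$ is a pair $(T,\xi)$ with $\xi\in K_T$. To
perform an operation or a test on finitely many such elements, we send them into a single
tower by (b) and work there. The result does not depend on that tower: two choices map
to a third by (b), all diagrams commute by (a), and morphisms respect the operations and
the outcomes of both tests. Hence $(\KH,\VH)$ is a valued extension of $(K,V)$ with
tests, and each map $K_T\to\KH$ is a $K$-morphism. By construction it is generated by
Hensel zeros.

It is henselian, because a Hensel polynomial over $\KH$ comes from a Hensel polynomial
$f$ over some $K_T$, and acquires its Hensel zero when $f$ is appended to $T$.

Each of its elements has an immediate description in $K$. Indeed, let $\xi\in K_T$,
where $T$ has length $n$. Applying Proposition~\ref{step}, 1) $n$ times, we write
$\xi=c\,u_1\cdots u_n$ with $c\in K$ and $u_i\in1+M_{\VH}$. The product of the $u_i$
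again lies in $1+M_{\VH}$.

Finally, let $(K',V')$ be any henselian valued extension of $(K,V)$. By (a), the
$K$-morphisms $K_T\to K'$ exist, are unique and are compatible. So there is exactly one
$K$-morphism $\psi:\KH\to K'$. A Hensel code of $K'$ with entries in $\psi(\KH)$ is the
image of a Hensel code of $\KH$, so its unique Hensel zero lies in $\psi(\KH)$. If $K'$
is generated by Hensel zeros, $\psi$ is therefore onto, hence an isomorphism of valued
fields.

This completes the constructive proof of \cite[Théorème 2]{KL}, which we state together
with the universal property.

\begin{theorem}\label{main}
Let $(K,V)$ be a valued field with tests for equality and divisibility. One can
construct a valued extension $(\KH,\VH)$ with the following properties.
\begin{enumerate}
\item[1)] Every Hensel code $(P,a)\in\VH[X]\times\VH$ has a Hensel zero in $\KH$, and
$\KH$ is generated by Hensel zeros.
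\item[2)] There is exactly one $K$-morphism from $(\KH,\VH)$ to any henselian valued
extension of $(K,V)$. It is an isomorphism if that extension is generated by Hensel
zeros. So 1) determines $(\KH,\VH)$ up to a unique $(K,V)$-isomorphism.
\item[3)] For every element of $\KH$ one can compute an immediate description in $K$.
\item[4)] $(\KH,\VH)$ has tests for equality and divisibility.
\end{enumerate}
\end{theorem}

As in \cite{KL}, all the algorithms are uniform: they use only the field operations and
the two tests of $(K,V)$.

\medskip
The polynomial $h$ in the proof of Proposition~\ref{key} has two antecedents. Seen in a
valued algebraic closure, it is a unit at the Hensel zero of $f$ and has positive
valuation at the other zeros. Its role is thus comparable to that of the powers of the
special zero, which serve in \cite[Proposition 2.3]{KL} to isolate a slope of a Newton
polygon. It is also the value at $Y=0$ of $(f(X)-f(Y))/(X-Y)$, which appears in Tate's
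trace formula. That formula is used in \cite{CL} and \cite[Appendix 2]{ALN} to prove
normality of rings such as $V_f$. Here no normality argument is required.

\medskip
The proof also explains why $\VH$ is the henselization of $V$ as a local ring, which is
the theorem of \cite{ALN}. By Lemma~\ref{gauss}, the natural surjection
$S^{-1}(V[X]/(f))\to V_f$ is injective. Hence a local homomorphism from $V$ to a local
ring $R$ extends uniquely to a local homomorphism $V_f\to R$ as soon as $f$ has a zero in
the maximal ideal of $R$. When $R$ is henselian with discrete residue field, such a zero
exists even if $f$ is not monic \cite[Lemma 2]{ALN}. Going up the towers, we see that
$\VH$ has the universal property of the henselization constructed in \cite{ALP}.

\tableofcontents
\end{document}
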